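\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\EE}{\mathds{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\title[Resistance growth and Sinai's slowdown]
{\bfseries Polynomial resistance growth does not imply Sinai's slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random walk on a graph whose directed edges carry i.i.d.\ weights. On $\mathds{Z}$ this is Sinai's walk, which needs time $\exp\{r^{1/2+o(1)}\}$ to travel distance $r$. Juh\'asz (2012) conjectured that a law $\exp\{r^{\psi+o(1)}\}$ with $\psi>0$ holds whenever the effective resistance of the graph grows like $r^\zeta$ with $\zeta>0$. We disprove this conjecture with a family of planar hierarchical graphs of bounded degree. If $\zeta<1/2$ and the scale factor of the graph is large, the walk is subdiffusive but travels distance $r$ in time polynomial in $r$. The value $1/2$ is sharp for the family: we show that $\psi=\max\{\zeta-1/2,0\}$ up to an error which vanishes as the scale factor grows.
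\end{abstract}

\maketitle

\section{Introduction}

Random local drifts can slow a random walk down drastically, even when they favour no direction on average. The classical example is the walk of Sinai \cite{Sin82} on $\mathds{Z}$, whose displacement after $t$ steps is of order $(\log t)^2$. In dimensions three and higher, by contrast, weak isotropic disorder leaves the walk diffusive \cite{BK91}. It is natural to ask which property of the underlying graph is responsible for the logarithmic slowdown.

We study this question for the following model. Let $G$ be an infinite connected graph of bounded degree with a root $o$. Fix $\kappa\in(0,1)$ and a probability measure $\nu$ on $[\kappa,1]$ which is not a point mass. To each \emph{ordered} pair of neighbours $(x,y)$ attach an independent weight $w(x,y)$ with law $\nu$, and write $\PP$ and $\EE$ for probability and expectation over the weights. Given the weights, let $X=(X_t)_{t\ge0}$ be the Markov chain with
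\begin{equation*}
\mathbf{P}_x[X_1=y]=\frac{w(x,y)}{w(x)}\quad\text{for }y\sim x,\qquad\text{where } w(x)=\sum_{y\sim x}w(x,y).
\end{equation*}
If $G$ has cycles, this chain is in general not reversible. Let $B_r$ be the set of vertices at graph distance less than $r$ from $o$, and let $\tau_r$ be the first time at which the walk started from $o$ is outside $B_r$.

We say that $G$ has \emph{resistance exponent} $\zeta$ if the effective resistance between $o$ and $B_r^c$, for unit conductances, is of order $r^\zeta$. Juh\'asz \cite{Juh12a} showed by a perturbative computation that the effect of weak disorder grows with the scale when $\zeta>0$. On the basis of simulations on several fractal lattices, he proposed that in this case the logarithmic law
\begin{equation}\label{conj}
\log \mathbf{E}_o[\tau_r]=r^{\psi+o(1)}\quad\text{for some }\psi>0
\end{equation}
is ``the general rule''. The number $\psi$ is called the barrier exponent. On $\mathds{Z}$ one has $\zeta=1$ and $\psi=1/2$.

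We show that \eqref{conj} fails on a bounded degree version of the diamond hierarchical lattice. Fix integers $2\le b<s$. Let $G_0$ be a single edge, whose endpoints are called its left and right \emph{poles}. To build $G_{n+1}$, take two vertices, the left and right \emph{hubs}, and join them by $b$ \emph{branches} in parallel, each made of $s$ copies of $G_n$ in series. Then attach one pendant edge, a \emph{stem}, to each hub. The free ends of the two stems are the poles of $G_{n+1}$. Identify $G_n$ with copy number $\lceil s/2\rceil$ in the first branch of $G_{n+1}$, and set
\begin{equation*}
G(b,s)=\bigcup_{n\ge0}G_n,
\end{equation*}
rooted at the left pole $o$ of $G_0$. This graph is planar and has maximal degree $b+1$. By Lemma \ref{lem-geom} below, its resistance exponent is
\begin{equation*}
\zeta=1-\frac{\log b}{\log s}\in(0,1),
\end{equation*}
and $\#B_r$ is of order $r^{2-\zeta}$. The mean exit time of simple random walk is at most a constant times the product of the volume and the resistance, so for simple random walk it is $O(r^2)$.

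Our main result describes the walk in the random environment. ``Almost surely'' refers to the joint law of the weights and the walk.

\begin{theorem}\label{thm-main}
There exist constants $s_0,C_1,C_2<\infty$ {\rm(}depending only on $\nu${\rm)} such that the following holds on $G(b,s)$ for all $s\ge s_0$ and $2\le b<s$.
\begin{itemize}
\item[\rm(1)] Suppose that $b\ge C_1\sqrt s\log s$. Then there is $\gamma<\infty$ {\rm(}depending only on $\nu,b,s${\rm)} such that $\EE[\mathbf{E}_o[\tau_r]]\le r^\gamma$ for all $r\ge2$, and almost surely
\begin{equation*}
r^3\le\tau_r\le r^\gamma\quad\text{for all large }r.
\end{equation*}
\item[\rm(2)] Almost surely,
\begin{equation*}
\limsup_{r\to\infty}\left|\frac{\log\log\tau_r}{\log r}-\Big(\zeta-\frac12\Big)_+\right|\le C_2\frac{\log\log s}{\log s}.
\end{equation*}
\end{itemize}
In particular, for every $\nu$ there are planar graphs of bounded degree with positive resistance exponent on which \eqref{conj} fails, and their resistance exponents are dense in $(0,1/2)$.
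\end{theorem}

\begin{remark}
(1) In the regime of Theorem \ref{thm-main}(1), the maximal displacement up to time $t$ is eventually between $t^{1/\gamma}$ and $t^{1/3}$. So the disorder does change the exponent of the walk, in line with the perturbative criterion of \cite{Juh12a}, but the outcome is a power law. For $\zeta>1/2$ and large $s$, part (2) gives a logarithmic slowdown. In terms of the volume growth dimension $d=2-\zeta$, the transition in this family takes place at $d=3/2$ rather than at $d=2$.

(2) The constants depend on $\nu$, so the graph is chosen after the law of the weights. Also, the volume growth of $G(b,s)$ is polynomial from each vertex, but not uniformly in the vertex, since the hubs and stems form large $b$-ary trees. We do not know whether \eqref{conj} can fail on a graph with $\zeta>0$ whose volume growth is uniformly regular, and we make no claim about the particular lattices simulated in \cite{Juh12a}.
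\end{remark}

The proof follows the two rates at which the walk crosses $G_n$, one for each direction. Along a branch, the logarithms of their ratios add up to a symmetric random walk with $s$ steps, and the branch is easy to cross if this walk stays low. That has probability of order $s^{-1/2}$. If $b\gg\sqrt s$, there are many easy branches in each direction, and $G_{n+1}$ behaves like a single edge with weights of order one. If $b\ll\sqrt s$, even the best branch has a barrier, and barriers are multiplied by about $\sqrt s/b$ at each level. Section \ref{sect-pre} sets up the recursion, and Section \ref{sect-proof} contains the estimates.

\subsection{Related work}

Marinari, Parisi, Ruelle and Windey \cite{MPRW83} suggested that logarithmic behaviour might persist beyond one dimension. Renormalization group computations of Luck \cite{Luc83} and Fisher \cite{Fis84} instead identified two as the upper critical dimension, and predicted a subdiffusive power law in dimension $2-\varepsilon$. Diffusive behaviour for weak isotropic disorder in dimensions at least three was proved in \cite{BK91}, and in \cite{SZ06} for diffusions. Theorem \ref{thm-main}(1) agrees qualitatively with the prediction of Luck and Fisher, although our argument is not an expansion in $\varepsilon$.

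On the logarithmic side, Bolthausen and Goldsheid \cite{BG08} extended Sinai's theorem to strips of fixed width. The conjecture \eqref{conj} is supported by the simulations in \cite{Juh12a}, and by those in \cite{Juh12b} for one-dimensional long-range percolation.

The rigorous result closest to ours is due to Pemantle and Peres \cite{PP95}. They studied critical random walk in random environment on trees of polynomial growth, and found that the boundary between recurrence and transience lies at level sizes of order $n^{1/2}$. Their exponent and our threshold have the same origin, namely the probability that a centred random walk keeps its sign. On such trees the walk is reversible, and long unbranched paths carry deep traps. Our concern is the time needed to travel, and we use cycles at all scales to keep the traps shallow.

Diamond lattices go back to \cite{BO79}; see \cite{HK10} for diffusions on them. Three of our steps adapt known arguments. Lemma \ref{lem-mean} uses the periodic chain of Derrida \cite{Der83}. The first step of Lemma \ref{lem-anti} extends an argument of Peres \cite{Per96} on the position of the maximum of a symmetric walk. In Proposition \ref{prop-upper} we bound a moment by induction over scales, with independent alternative routes supplying the missing integrability. This device was used for distances and resistances in long-range percolation in \cite{Bau23} and \cite[Lemma 3.3]{FH25}.

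\bigskip

{\bf Notational conventions.}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\nu$ and may change from line to line. We always assume $2\le b<s$ and $s\ge s_0$, and we enlarge $s_0$ finitely many times. We write $x_+=\max\{x,0\}$ and $\max\emptyset=-\infty$.

An \emph{$n$-block} is one of the copies of $G_n$ that make up the branches in the construction of $G(b,s)$. A \emph{chain} is a sequence of consecutive blocks of one branch. A \emph{forward crossing} of a block is a path in the block from its left pole to its right pole that meets the poles only at its ends. A \emph{backward crossing} is defined with the poles exchanged.

\section{Two-pole networks and preparations}\label{sect-pre}

In this section we record the geometry of $G(b,s)$ and derive the recursion for the crossing rates. For $n\ge1$, let $T_n$ be the first time at which the walk visits a pole of $G_n$.

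\begin{lemma}\label{lem-geom}
The graph $G_n$ has between $(bs)^n$ and $2(bs)^n$ edges. For the walk started from $o$ and $n\ge1$,
\begin{equation}\label{tau-T}
\tau_r\le T_n\ \text{ if }r\le s^{n-1},\qquad \tau_r\ge T_n\ \text{ if }r>2s^n.
\end{equation}
Moreover, up to factors depending only on $b$ and $s$, the volume $\#B_r$ is of order $r^{2-\zeta}$, and the effective resistance between $o$ and $B_r^c$ is of order $r^\zeta$.
\end{lemma}

\begin{proof}
Let $e_n$ be the number of edges of $G_n$, and let $\ell_n$ and $R_n$ be the distance and the effective resistance between its poles. Then $e_0=\ell_0=R_0=1$ and
\begin{equation*}
e_{n+1}=2+bs\,e_n,\qquad \ell_{n+1}=2+s\ell_n,\qquad R_{n+1}=2+(s/b)R_n.
\end{equation*}
Hence $(bs)^n\le e_n\le2(bs)^n$, $s^n\le\ell_n\le2s^n$, and $R_n$ is of order $(s/b)^n$. By induction, each vertex of $G_n$ lies on a geodesic between the poles, so $G_n$ has diameter $\ell_n$. On the other hand, a path from $o$ to a pole of $G_n$ must cross one of the two $(n-1)$-blocks next to $G_{n-1}$, and so it has length at least $s^{n-1}$. Since $G_n$ is attached to the rest of the graph only at its poles, we obtain \eqref{tau-T} and the volume estimate.

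The same two blocks show that the resistance between $o$ and the pair of poles of $G_n$ is at least $R_{n-1}/2$. By the triangle inequality along the right poles of $G_0,\dots,G_n$, it is at most $1+\sum_{k<n}(sR_k+1)$. Both bounds are of order $(s/b)^n=s^{\zeta n}$.
\end{proof}

\begin{definition}
A \emph{two-pole network} $H$ is a finite connected graph with weights on its directed edges, a left pole $a$ and a right pole $z\ne a$. Its \emph{forward and backward rates} are
\begin{equation*}
U(H)=\sum_{y\sim a}w(a,y)\,\mathbf{P}_y[X\text{ hits $z$ before $a$}],\qquad
V(H)=\sum_{y\sim z}w(z,y)\,\mathbf{P}_y[X\text{ hits $a$ before $z$}],
\end{equation*}
where the sums run over neighbours in $H$.
\end{definition}

Suppose that $H$ is attached to a larger graph only at its poles. Then $U(H)/w(a)$ is the probability that the walk from $a$ steps into $H$ and reaches $z$ before it returns to $a$.

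\begin{lemma}\label{lem-sp}
For networks in parallel, the forward rates add and the backward rates add. For networks with rates $(U_i,V_i)_{1\le i\le m}$ in series, the rates $(U,V)$ of the whole satisfy
\begin{equation}\label{series}
\frac1U=\sum_{i=1}^m\frac1{U_i}\prod_{j<i}\frac{V_j}{U_j},\qquad \frac VU=\prod_{i=1}^m\frac{V_i}{U_i}.
\end{equation}
\end{lemma}

\begin{proof}
The parallel law is immediate from the definition. For two networks in series, the walk from their common pole reaches $z$ before $a$ with probability $U_2/(V_1+U_2)$. Hence $U=U_1U_2/(V_1+U_2)$, and likewise $V=V_1V_2/(V_1+U_2)$. This is \eqref{series} for $m=2$, and the general case follows by induction.
\end{proof}

We now apply this to $G_n$. Write
\begin{equation*}
U^{(n)}=U(G_n),\quad V^{(n)}=V(G_n),\quad F^{(n)}=-\log U^{(n)},\quad \xi^{(n)}=\log\big(V^{(n)}/U^{(n)}\big).
\end{equation*}
We call $F^{(n)}$ the \emph{barrier} and $\xi^{(n)}$ the \emph{bias} of $G_n$. For each fixed $n$ they are bounded random variables. Within a block or a chain the poles have degree one, so both rates lie in $(0,1]$. Since $G_n$ has an automorphism exchanging its poles, $(U^{(n)},V^{(n)})$ has the same law as $(V^{(n)},U^{(n)})$. In particular, $\xi^{(n)}$ is symmetric.

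When the level $n$ is fixed, $(U_i,V_i,F_i,\xi_i)_{i\ge1}$ denote independent copies of $(U^{(n)},V^{(n)},F^{(n)},\xi^{(n)})$, and
\begin{equation*}
S_0=0,\qquad S_i=\xi_1+\dots+\xi_i,\qquad h_i=S_{i-1}+F_i.
\end{equation*}
By \eqref{series}, the forward and backward rates $(Z,Z')$ of a branch of $G_{n+1}$ are given by
\begin{equation}\label{branch}
\frac1Z=\sum_{i=1}^s\e^{h_i},\qquad \frac{Z'}Z=\e^{S_s}.
\end{equation}
Let $(Z_j,Z_j')_{1\le j\le b}$ be the rates of the $b$ branches, and put $\widehat U=\sum_jZ_j$ and $\widehat V=\sum_jZ'_j$. The pair $(\widehat U,\widehat V)$ is exchangeable. If $(u_1,v_1)$ and $(u_2,v_2)$ are the forward and backward weights of the two stems, then \eqref{series} gives
\begin{equation}\label{rec-U}
\frac1{U^{(n+1)}}=\frac1{u_1}+\frac{v_1}{u_1}\frac1{\widehat U}+\frac{v_1}{u_1}\frac{\widehat V}{\widehat U}\frac1{u_2}
\le\kappa^{-2}\left(1+\frac{1+\widehat V}{\widehat U}\right)
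\end{equation}
and
\begin{equation}\label{rec-xi}
\xi^{(n+1)}=\log\frac{v_1}{u_1}+\log\frac{\widehat V}{\widehat U}+\log\frac{v_2}{u_2}.
\end{equation}

Finally, we need a lower bound on the spread of $S_k$. For a random variable $W$, let $Q(W,x)=\sup_{y\in\mathds{R}}\PP[y\le W\le y+x]$. The following is the Kolmogorov--Rogozin inequality for identically distributed summands.

\begin{proposition}[{\cite{Rog61}; see also \cite[Chapter 2]{Pet95}}]\label{prop-KR}
There is an absolute constant $A$ such that, for i.i.d.\ real random variables $W_1,\dots,W_k$ and $0<\lambda\le x$,
\begin{equation*}
Q(W_1+\dots+W_k,x)\le\frac{Ax}{\lambda\sqrt{k(1-Q(W_1,\lambda))}}.
\end{equation*}
\end{proposition}

Since $\nu$ is not a point mass, we can fix $\lambda_0\in(0,1]$ and $q\in(0,1/2]$ with $\PP[|\xi^{(0)}|\ge\lambda_0]\ge q$. If $\PP[|\xi^{(n)}|\ge\lambda]\ge q$, then $Q(\xi^{(n)},\lambda)\le1-q/2$ by symmetry, and therefore
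\begin{equation}\label{KR}
Q(S_k,x)\le\frac{Cx}{\lambda\sqrt k}\quad\text{for all }x\ge\lambda,\ k\ge1.
\end{equation}
By \eqref{rec-xi}, each $\xi^{(n)}$ is the sum of a copy of $\xi^{(0)}$ and an independent symmetric variable. Adding such a variable cannot increase $Q$ or decrease the mean absolute value. Hence, at every level $n$,
\begin{equation}\label{spread}
Q(S_k,x)\le\frac{Cx}{\sqrt k}\quad\text{for }x\ge1,\qquad\text{and}\qquad \EE|S_k|\ge c\sqrt k.
\end{equation}
Here the second bound at level $0$ follows from H\"older's inequality in the form $\EE|W|\ge\EE[W^2]^{3/2}\,\EE[W^4]^{-1/2}$.

\section{Proof of Theorem \ref{thm-main}}\label{sect-proof}

We bound the barriers from above in Section \ref{sect-up} and from below in Section \ref{sect-low}. In Section \ref{sect-dur} we show that crossings take a long time even when the barriers stay bounded. Section \ref{sect-end} converts these estimates into bounds on exit times.

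\subsection{Upper bounds for the barriers}\label{sect-up}

This subsection is devoted to the following moment bounds. Set $K=6\kappa^{-2}$.

\begin{proposition}\label{prop-upper}
There exist constants $C_1,C_3<\infty$ {\rm(}depending only on $\nu${\rm)} such that the following holds for all $n\ge0$.
\begin{itemize}
\item[\rm(1)] If $b\ge C_1\sqrt s\log s$, then $\EE[1/U^{(n)}]\le K$.
\item[\rm(2)] For any $b$, we have $\EE[\exp\{F^{(n)}/\Lambda^{n+1}\}]\le2$, where $\Lambda=C_3(\log s+\sqrt s/b)$.
\end{itemize}
\end{proposition}

The proof rests on two estimates for a single branch. The first bounds its mean rate from below.

\begin{lemma}\label{lem-mean}
At every level $n$,
\begin{equation*}
\EE[Z]\ge\frac{c}{\sqrt s\ \EE[1/U^{(n)}]}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $m=s+1$. For this proof only, extend $(U_i,V_i)_{1\le i\le m}$ to all $i$ with period $m$. On the event $\{S_m<0\}$, the series
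\begin{equation*}
\rho_k=\sum_{i>k}\frac1{U_i}\prod_{k<j<i}\frac{V_j}{U_j}
\end{equation*}
converges, is periodic in $k$, and satisfies
\begin{equation*}
\rho_{k-1}=\frac1{U_k}+\frac{V_k}{U_k}\rho_k=\e^{\xi_k}\rho_k\left(1+\frac1{V_k\rho_k}\right).
\end{equation*}
Taking logarithms and summing over one period, we get
\begin{equation*}
-S_m=\sum_{k=1}^m\log\left(1+\frac1{V_k\rho_k}\right)\le\sum_{k=1}^m\frac1{V_k\rho_k}.
\end{equation*}
Let $1/Z_{(k)}$ be the sum of the first $s$ terms of $\rho_k$. Then $1/\rho_k\le Z_{(k)}$, so the inequality $(-S_m)_+\le\sum_{k=1}^mZ_{(k)}/V_k$ holds on the whole probability space. The variable $Z_{(k)}$ has the law of $Z$. It is independent of $V_k$, because none of the indices $k+1,\dots,k+s$ is congruent to $k$ modulo $m$. Consequently,
\begin{equation*}
\tfrac12\EE|S_m|\le m\,\EE[Z]\,\EE[1/V^{(n)}]=m\,\EE[Z]\,\EE[1/U^{(n)}],
\end{equation*}
and the lemma follows from \eqref{spread}.
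\end{proof}

The second estimate controls the probability that the rate is very small.

\begin{lemma}\label{lem-tail}
Suppose that $\EE[\exp\{F^{(n)}/\sigma\}]\le2$ for some $\sigma\ge1$. Then
\begin{equation*}
\PP\big[\widehat U<\e^{-t}\big]\le\exp\left\{-\frac{bt}{200\sigma\sqrt s}\right\}\quad\text{for all }t\ge200\sigma\log s.
\end{equation*}
\end{lemma}

\begin{proof}
Since $|\xi_1|\le\max\{-\log U_1,-\log V_1\}$, we have $\EE[\cosh(\xi_1/\sigma)]\le4$. By symmetry and the power series of $\cosh$, it follows that
\begin{equation}\label{mgf}
\EE[\xi_1^2]\le6\sigma^2,\qquad \EE[\e^{\theta\xi_1}]\le1+3\theta^2\sigma^2\quad\text{for }|\theta|\le1/\sigma.
\end{equation}
Let $M=\max_{0\le i<s}S_i$. We claim that
\begin{equation}\label{max-tail}
\PP[M>y\sigma\sqrt s]\le\e^{-y/28}\quad\text{for all }y>0.
\end{equation}
For $y\ge6$, Doob's inequality and \eqref{mgf} with $\theta=1/(\sigma\sqrt s)$ bound the probability by $\e^{3-y}\le\e^{-y/2}$.

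For $y\le6$, put $x=y\sigma\sqrt s$ and $k=\lfloor s/2\rfloor$. L\'evy's inequality gives $\PP[M>x]\le\PP[|S_{2k}|>x]$. By symmetry, $S_{2k}$ has the law of $W-W'$, where $W$ and $W'$ are independent copies of $S_k$. By Chebyshev's inequality, $W$ lies in $[-4\sigma\sqrt s,4\sigma\sqrt s]$ with probability at least $3/4$. Divide this interval into at most $8/y+1$ intervals of length at most $x$. By the Cauchy--Schwarz inequality, $W$ and $W'$ fall in the same one with probability at least
\begin{equation*}
\frac{(3/4)^2}{8/y+1}\ge\frac y{28}.
\end{equation*}
Thus $\PP[M>x]\le1-y/28$, which proves \eqref{max-tail}.

By \eqref{branch}, $-\log Z\le\log s+M+\max_{i\le s}F_i$. Let $t\ge200\sigma\log s$ and $\alpha=t/(200\sigma\sqrt s)$. Then
\begin{equation*}
\PP[Z<\e^{-t}]\le\PP[M>t/3]+s\,\PP[F_1>t/3]\le\e^{-2\alpha}+2s\,\e^{-t/(3\sigma)}.
\end{equation*}
Since $1/\sqrt s\le\alpha\le t/(6\sigma)$, the last term is at most
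\begin{equation*}
2s\,\e^{-t/(6\sigma)}\e^{-\alpha}\le2s^{-32}\e^{-\alpha}\le\frac{\e^{-\alpha}}{2\sqrt s}\le\e^{-\alpha}(1-\e^{-\alpha}).
\end{equation*}
Hence $\PP[Z<\e^{-t}]\le\e^{-\alpha}$. The event $\{\widehat U<\e^{-t}\}$ requires $Z_j<\e^{-t}$ for all $b$ independent branches, and the lemma follows.
\end{proof}

We can now carry out the induction over levels.

\begin{proof}[Proof of Proposition \ref{prop-upper}]
(1) The bound holds for $n=0$. Assume it at level $n$, and set $\sigma=\log_2K$ and $t_0=200\sigma\log s$. By Jensen's inequality, $\EE[\exp\{F^{(n)}/\sigma\}]\le K^{1/\sigma}=2$. Let $\mu=\EE[\widehat U]=\EE[\widehat V]$. Lemma \ref{lem-mean} and the bound $Z\le1$ give
\begin{equation*}
\frac{cb}{K\sqrt s}\le\mu\le b<s.
\end{equation*}
We choose $C_1$, depending only on $\nu$, so large that $b\ge C_1\sqrt s\log s$ implies both $\mu\ge32t_0$ and $b\ge800\sigma\sqrt s$.

Since $\widehat U$ is a sum of independent variables with values in $[0,1]$, Chernoff's bound gives $\PP[\widehat U<\mu/2]\le\e^{-\mu/8}\le\e^{-4t_0}$. Lemma \ref{lem-tail} gives $\PP[\widehat U<\e^{-t}]\le\e^{-4t}$ for $t\ge t_0$, and so
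\begin{equation*}
\EE\big[\widehat U^{-2};\,\widehat U<\e^{-t_0}\big]\le\e^{2t_0}\e^{-4t_0}+\int_{t_0}^\infty2\e^{2t}\e^{-4t}\,{\rm d}t=2\e^{-2t_0}.
\end{equation*}
Splitting the range of $\widehat U$ at $\e^{-t_0}$ and $\mu/2$, we obtain
\begin{equation*}
\EE[\widehat U^{-2}]\le4\mu^{-2}+3\e^{-2t_0}\le5\mu^{-2},
\end{equation*}
where we used $3\e^{-2t_0}\le s^{-2}\le\mu^{-2}$. Moreover, $\EE[(1+\widehat V)^2]\le(1+\mu)^2+\mu\le5\mu^2$. By the Cauchy--Schwarz inequality, $\EE[(1+\widehat V)/\widehat U]\le5$. Now \eqref{rec-U} yields $\EE[1/U^{(n+1)}]\le6\kappa^{-2}=K$.

(2) The bound holds for $n=0$ if $C_3$ is large. Assume it at level $n$, and put $\sigma=\Lambda^{n+1}$. Since $1+\widehat V\le s$, \eqref{rec-U} gives
\begin{equation*}
F^{(n+1)}\le\log(2s\kappa^{-2})+(-\log\widehat U)_+.
\end{equation*}
By Lemma \ref{lem-tail}, $F^{(n+1)}$ is therefore stochastically dominated by $a_1+a_2\mathcal{E}$, where $\mathcal{E}$ is a standard exponential variable and
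\begin{equation*}
a_1=\log(2s\kappa^{-2})+200\sigma\log s,\qquad a_2=200\sigma\sqrt s/b.
\end{equation*}
If $C_3$ is large, then $\Lambda\sigma\ge4(a_1+a_2)$. Hence $\EE[\exp\{F^{(n+1)}/(\Lambda\sigma)\}]\le\frac43\e^{1/4}<2$.
\end{proof}

\subsection{Lower bounds for the barriers}\label{sect-low}

We next show that the bias grows geometrically when there are few branches. Recall the constants $\lambda_0$ and $q$ fixed before \eqref{KR}.

\begin{proposition}\label{prop-lower}
There exists a constant $c_1>0$ {\rm(}depending only on $\nu${\rm)} such that, if $\Gamma:=c_1\sqrt s/(b\log s)$ is at least $\log s$, then
\begin{equation*}
\PP\big[|\xi^{(n)}|\ge\lambda_0\Gamma^n\big]\ge q\quad\text{and}\quad\PP\big[F^{(n)}\ge\lambda_0\Gamma^n\big]\ge q/2\qquad\text{for all }n\ge0.
\end{equation*}
\end{proposition}

The main step is an anti-concentration bound for the barrier of one branch. It requires no information on the joint law of $F^{(n)}$ and $\xi^{(n)}$ beyond the reflection symmetry.

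\begin{lemma}\label{lem-anti}
If $\PP[|\xi^{(n)}|\ge\lambda]\ge q$, then $D=\max_{1\le i\le s}h_i$ satisfies
\begin{equation*}
Q(D,x)\le\frac{Cx\log s}{\lambda\sqrt s}\quad\text{for all }x\ge\lambda.
\end{equation*}
\end{lemma}

\begin{proof}
For $1\le k\le m$, let $p(k,m)=\PP[\max_{i\le k}h_i>\max_{k<i\le m}h_i]$, which is non-increasing in $m$. We first show that
\begin{equation}\label{argmax}
p(k,m)\le2\sqrt{k/m}.
\end{equation}
For each $j$, the sequence $(h_{j+i}-S_j)_{i\ge1}$ depends only on the blocks with index greater than $j$, and has the law of $(h_i)_{i\ge1}$. For $l\le j$ we have
\begin{equation*}
h_l-S_j=-\log V_l-\sum_{l<i\le j}\xi_i.
\end{equation*}
Reversing the order of the first $j$ blocks and exchanging $U$ with $V$, we see that $(h_{j+1-i}-S_j)_{1\le i\le j}$ has the law of $(h_i)_{1\le i\le j}$. This sequence depends only on the first $j$ blocks.

For $j\in\{k,3k,5k,\dots\}$ with $j\le m-k$, let $E_j$ be the event that every maximiser of $(h_i)_{1\le i\le m}$ lies in $(j-k,j+k]$. It contains the intersection of the independent events
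\begin{equation*}
\Big\{\max_{j-k<i\le j}h_i>\max_{i\le j-k}h_i\Big\}\quad\text{and}\quad\Big\{\max_{j<i\le j+k}h_i>\max_{j+k<i\le m}h_i\Big\}.
\end{equation*}
Hence $\PP[E_j]\ge p(k,j)\,p(k,m-j)\ge p(k,m)^2$. The events $E_j$ are disjoint and there are $\lfloor m/(2k)\rfloor$ of them. This proves \eqref{argmax} for $m\ge2k$, and it is trivial otherwise.

Now let $I$ be the largest maximiser of $(h_i)_{1\le i\le s}$, and let $J$ be an interval of length $x$. By \eqref{argmax}, $\PP[I=1]\le2/\sqrt s$. Let $k<s$ be a power of two. On $\{k<I\le2k\}$ we have
\begin{equation*}
D=S_k+\max_{k<i\le s}(h_i-S_k),
\end{equation*}
and the event $A_k=\{\max_{k<i\le\min\{2k,s\}}h_i>\max_{2k<i\le s}h_i\}$ occurs. Both $A_k$ and the maximum in the display are determined by the blocks with index greater than $k$, so they are jointly independent of $S_k$. Also $\PP[A_k]\le3\sqrt{k/s}$: for $k\le s/2$ this follows from \eqref{argmax} with $m=s-k$, and otherwise it is trivial. By \eqref{KR},
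\begin{equation*}
\PP[D\in J,\ k<I\le2k]\le\PP[A_k]\,Q(S_k,x)\le\frac{Cx}{\lambda\sqrt s}.
\end{equation*}
Summing over $k=1,2,4,\dots$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
The second bound follows from the first, because $\xi^{(n)}$ is symmetric and $F^{(n)}\ge\xi^{(n)}$. The first holds for $n=0$. Assume it at level $n$, and write $\lambda=\lambda_0\Gamma^n$.

Set $f_j=-\log Z_j$ and $f_j'=-\log Z_j'$. We have $0\le\min_jf_j+\log\widehat U\le\log b$, and similarly for $\widehat V$. So by \eqref{rec-xi}, the event $\{|\xi^{(n+1)}|<\Gamma\lambda\}$ implies
\begin{equation*}
\Big|\min_jf_j-\min_jf'_j\Big|\le y:=\Gamma\lambda+\log b+2\log(1/\kappa).
\end{equation*}
Let $i$ be a branch attaining the first minimum. If it also attains the second, then $|f_i-f_i'|\le y$. If not, then $|f_i-\min_{j\ne i}f'_j|\le y$. For each fixed $i$, the difference $f_i-f'_i$ has the law of $S_s$, while $f_i$ is independent of $\min_{j\neq i}f'_j$. Moreover, $D\le-\log Z\le D+\log s$ by \eqref{branch}. A union bound over $i$, together with \eqref{KR} and Lemma \ref{lem-anti}, gives
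\begin{equation*}
\PP\big[|\xi^{(n+1)}|<\Gamma\lambda\big]\le b\,Q(S_s,2y)+b\,Q(D,2y+\log s)\le\frac{Cb\log s}{\sqrt s}\cdot\frac{2y+\log s}{\lambda}.
\end{equation*}
Since $\Gamma\lambda\ge\lambda_0\log s$, we have $2y+\log s\le C\Gamma\lambda$. The right-hand side is therefore at most $Cc_1$, where $C$ does not depend on $c_1$. We choose $c_1$ so that $Cc_1\le1/2\le 1-q$, and the induction is complete.
\end{proof}

\subsection{Durations of crossings}\label{sect-dur}

By the \emph{law of a crossing} of a block we mean the law of the walk started at one pole, conditioned to step into the block and to reach the other pole before returning, and stopped there. It depends only on the weights inside the block. We call an $n$-block \emph{slow} if, in each of the two directions, a crossing takes at least $s^{4n}$ steps with probability at least $1/2$.

\begin{proposition}\label{prop-slow}
If $b\ge C_1\sqrt s\log s$, then $\PP[G_n\text{ is slow}]\ge0.99$ for all $n\ge0$.
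\end{proposition}

\begin{proof}
A $0$-block is always slow. Assume the bound at level $n$, consider a branch of $G_{n+1}$, and set $k=\lfloor\sqrt s\rfloor$. Denote the successive poles along the branch by $x_0,\dots,x_s$. For $k\le i\le s-k$, call $x_i$ a \emph{trap} if block number $i+1$ is slow and
\begin{equation*}
U_{i+1}\ge1/s,\qquad S_{i+k}-S_i\ge7\log s,\qquad S_{i-k}-S_i\ge7\log s.
\end{equation*}
The last two events are independent. By symmetry and \eqref{spread}, each has probability at least $0.4$ when $s_0$ is large. Proposition \ref{prop-upper}(1) gives $\PP[U_{i+1}<1/s]\le K/s$. So $x_i$ is a trap with probability at least $0.16-0.01-K/s\ge0.1$. These events are independent for $i=k,3k,5k,\dots$. Hence every branch contains a trap with probability at least $1-b\,(0.9)^{\lfloor s/(2k)\rfloor}\ge0.99$.

It remains to show that $G_{n+1}$ is slow when every branch contains a trap. Consider the successive excursions of the walk from a trap $x=x_i$. Call an excursion \emph{escaping} if it reaches $x_{i-k}$ or $x_{i+k}$. Call it \emph{long} if it begins with a crossing of block number $i+1$ that takes at least $s^{4n}$ steps.

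The rates of a chain are at most one. So the second identity in \eqref{series} shows that the forward rate of the chain from $x_i$ to $x_{i+k}$ and the backward rate of the chain from $x_{i-k}$ to $x_i$ are both at most $s^{-7}$. An excursion is thus escaping with probability at most $2s^{-7}/w(x)$, and long with probability at least $1/(2s\,w(x))$. Given that it is long or escaping, it is escaping with probability at most $4s^{-6}$. Therefore, with probability at least $1-4s^{-2}\ge1/2$, at least $s^4$ long excursions precede the first escaping one. Together they take at least $s^{4(n+1)}$ steps.

A crossing of $G_{n+1}$, in either direction, must visit a trap. From its first such visit on, it is the walk started at that trap and conditioned on which pole of $G_{n+1}$ it hits first. The event in this conditioning is determined by the walk from the start of the first escaping excursion onwards, which is independent of the earlier excursions. So the estimate of the previous paragraph also holds for the crossing, and $G_{n+1}$ is slow.
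\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sect-end}

Two further lemmas link the estimates for blocks to the times $T_n$. The first holds for all choices of the weights. We set $U(J)=1$ for an empty chain $J$.

\begin{lemma}\label{lem-exit}
For each vertex $x$ of $G_n$ other than its poles, there are non-random, edge-disjoint chains $J_0(x),\dots,J_{n-1}(x)$ in $G_n$, where $J_l(x)$ consists of at most $s$ blocks of level $l$, such that
\begin{equation}\label{exit}
\mathbf{E}_o[T_n]\le\left(\frac{(b+1)^2}{\kappa}\right)^n\sum_x\prod_{l=0}^{n-1}\frac1{U(J_l(x))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm{esc}(x)$ be the probability that the walk from $x$ reaches a pole of $G_n$ before returning to $x$. The expected number of visits to $x$ before $T_n$ is at most $1/\mathrm{esc}(x)$, so it suffices to bound $\mathrm{esc}(x)$ from below.

Let $H_{k+1}\subset\dots\subset H_n=G_n$ be the blocks in $G_n$ that contain $x$ as a vertex other than a pole, indexed by their levels. Put $z_k=x$, and for $l>k$ let $z_l$ be the right pole of $H_l$. For $k\le l<n$, the vertex $z_l$ is a pole of an $l$-block of $H_{l+1}$. Let $J_l(x)$ be the chain from $z_l$ to the right hub of $H_{l+1}$. If $z_l$ is the left hub, we take the first branch, and if it is the right hub, the chain is empty. For $l<k$, let $J_l(x)$ be empty. These chains are edge-disjoint.

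From $z_l$, with probability at least $U(J_l(x))\,\kappa/(b+1)^2$, the walk passes through $J_l(x)$ without returning to $z_l$ and then immediately takes the stem to $z_{l+1}$. If this happens for $l=k,\dots,n-1$ in turn, the walk reaches $z_n$ without returning to $x$. The strong Markov property gives \eqref{exit}.
\end{proof}

The second lemma says that a property which blocks have with fixed positive probability cannot be avoided. Write $N(n)=n+\lceil\log_2n\rceil+1$.

\begin{lemma}\label{lem-mark}
For each $n$, suppose that every $n$-block is marked, or not, for each of the two directions, by a fixed rule depending only on the weights inside it. Suppose that each direction is marked with probability at least $q/2$. Then $\PP$-a.s., for all large $n$, every path from $o$ to a pole of $G_{N(n)}$ crosses at least $n$ distinct $n$-blocks in a marked direction.
\end{lemma}

\begin{proof}
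Fix $n$ and a direction. Call an $n$-block \emph{closed} if it is marked for this direction. Recursively, call a block of higher level closed if each of its branches contains at least two closed blocks. A crossing of a block contains crossings, in the same direction, of all the blocks of some branch. Hence a crossing of a closed $(n+j)$-block in the given direction contains crossings of at least $2^j$ distinct marked $n$-blocks.

Let $p_j$ be the probability that an $(n+j)$-block is not closed. Then $p_0\le1-q/2$ and $p_{j+1}\le bs\,p_j^{s-1}$. We take $s_0$ so large that $s^2(1-q/2)^{s-3}\le1$ for $s\geq s_0$. By induction, $p_{j+1}\le p_j^2$, so $p_j\le(1-q/2)^{n}$ for $j=\lceil\log_2n\rceil$.

Consider the two blocks next to $G_{N(n)-1}$ in its branch. By the Borel--Cantelli lemma, $\PP$-a.s.\ for all large $n$ the right one is closed for the forward direction and the left one is closed for the backward direction. A path from $o$ to a pole of $G_{N(n)}$ crosses one of them in that direction.
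\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since the rates of blocks are at most one, \eqref{series} shows that a chain $J$ of $m\le s$ blocks with forward rates $U_1,\dots,U_m$ satisfies
\begin{equation}\label{chain}
\frac1{U(J)}\le s\prod_{i=1}^m\frac1{U_i}.
\end{equation}

\emph{Upper bound in} (1). By \eqref{chain} and Proposition \ref{prop-upper}(1), $\EE[1/U(J_l(x))]\le sK^s$. The factors in each product in \eqref{exit} are independent, and the sum has at most $2(bs)^n$ terms. Hence
\begin{equation*}
\EE[\mathbf{E}_o[T_n]]\le2L^n,\qquad\text{where }L=bs^2(b+1)^2K^s/\kappa.
\end{equation*}
By Markov's inequality and the Borel--Cantelli lemma, almost surely $T_n\le(2L)^n$ for all large $n$. In view of \eqref{tau-T}, both upper bounds in (1) hold for a sufficiently large $\gamma$.

\emph{Lower bound in} (1). Mark a block for both directions if it is slow. By Proposition \ref{prop-slow}, Lemma \ref{lem-mark} applies. Fix weights for which its conclusion holds, and let $n$ be large. Let $\mathcal{V}_n$ be the set of vertices that are poles of $n$-blocks or belong to no $n$-block. Condition on the sequence of vertices of $\mathcal{V}_n$ visited by the walk. The pieces of the walk between these visits are then independent, and a piece between the two poles of an $n$-block has the law of a crossing of that block. At least $n$ of the pieces before $T_{N(n)}$ are crossings of slow blocks, so
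\begin{equation*}
\mathbf{P}_o\big[T_{N(n)}<s^{4n}\big]\le2^{-n}.
\end{equation*}
Thus almost surely $T_{N(n)}\ge s^{4n}$ for all large $n$. Since $N(n)/n\to1$, \eqref{tau-T} gives $\tau_r\ge r^3$ for all large $r$.

\emph{Upper bound in} (2). The graph $G_n$ contains at most $2(bs)^n$ blocks of levels below $n$. By Proposition \ref{prop-upper}(2), each has barrier greater than $n^2\Lambda^n$ with probability at most $2\e^{-n^2}$. So $\PP$-a.s., for all large $n$, none of them does. Then \eqref{exit} and \eqref{chain} give $\log\mathbf{E}_o[T_n]\le2sn^3\Lambda^n$ for all large $n$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\log T_n\le3sn^3\Lambda^n$ for all large $n$. Note that $\sqrt s/b=s^{\zeta-1/2}$. With \eqref{tau-T}, we conclude that
\begin{equation*}
\limsup_{r\to\infty}\frac{\log\log\tau_r}{\log r}\le\frac{\log\Lambda}{\log s}\le\Big(\zeta-\frac12\Big)_++C\frac{\log\log s}{\log s}.
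\end{equation*}

\emph{Lower bound in} (2). Let $\Gamma$ be as in Proposition \ref{prop-lower}. If $\Gamma<\log s$, then $(\zeta-1/2)_+\le C\log\log s/\log s$, and the lower bound follows from $\tau_r\ge r$. So assume that $\Gamma\ge\log s$, and write $\lambda_n=\lambda_0\Gamma^n$. Mark an $n$-block for a direction if its rate in that direction is at most $\e^{-\lambda_n}$. By Proposition \ref{prop-lower} and symmetry, Lemma \ref{lem-mark} applies.

A vertex $x$ is a pole of at most $\deg(x)$ blocks of level $n$, and $w(x)\ge\kappa\deg(x)$. So at any given time, the probability that the walk starts a crossing of an $n$-block in a marked direction is at most $\kappa^{-1}\e^{-\lambda_n}$. For large $n$, such a crossing must start before $T_{N(n)}$. Therefore, $\PP$-a.s.\ for all large $n$,
\begin{equation*}
\mathbf{P}_o\big[T_{N(n)}\le\e^{\lambda_n/2}\big]\le\kappa^{-1}\e^{-\lambda_n/2}.
\end{equation*}
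The Borel--Cantelli lemma and \eqref{tau-T} now give, almost surely,
\begin{equation*}
\liminf_{r\to\infty}\frac{\log\log\tau_r}{\log r}\ge\frac{\log\Gamma}{\log s}\ge\zeta-\frac12-C\frac{\log\log s}{\log s}.
\end{equation*}
As the left-hand side is also non-negative, this proves (2).

Finally, fix $\zeta_0\in(0,1/2)$ and take $b=\lceil s^{1-\zeta_0}\rceil$. For large $s$ we have $C_1\sqrt s\log s\le b<s$, and $\zeta\to\zeta_0$ as $s\to\infty$. By (1) and Markov's inequality, $\PP[\mathbf{E}_o[\tau_r]>r^{\gamma+2}]\le r^{-2}$. Hence $\log\mathbf{E}_o[\tau_r]=O(\log r)$ $\PP$-a.s., and \eqref{conj} fails on $G(b,s)$.
\end{proof}

\end{document}
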